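# Equivalences of categories of schemes via dual numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of van Dobben de Bruyn's theorem that, for arbitrary schemes $S$ and $S'$, an equivalence $\mathbf{Sch}_{S'}\to\mathbf{Sch}_S$ is base change along a unique isomorphism $S\to S'$. The proof compares the dual numbers in the two categories and then glues. It needs no reconstruction of the Zariski topology or of the category of quasi-coherent sheaves.

## Introduction

For categories $\mathscr C$ and $\mathscr D$, let $\mathbf{Isom}(\mathscr C,\mathscr D)$ denote the groupoid of equivalences $\mathscr C\to\mathscr D$ and natural isomorphisms between them. This note gives a new proof of the following result [vDdB, Thm. 1].

**Theorem 1** (van Dobben de Bruyn). *For any schemes $S$ and $S'$, base change $f\mapsto f^*$ defines an equivalence*
$$\operatorname{Isom}(S,S')\longrightarrow \mathbf{Isom}(\mathbf{Sch}_{S'},\mathbf{Sch}_S),$$
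*the set on the left being regarded as a discrete category.*

Mochizuki [Moc] proved the analogue for schemes of finite type over a locally Noetherian base. Aizenbud and Gal [AG] studied schemes of finite type over $\mathbf Q$, and Yuji [Yuj] treated categories of reduced schemes, among others, over a locally Noetherian normal base.

For $S=S'=\operatorname{Spec}\mathbf Z$, the theorem answers a question of Brandenburg [Bra]: up to isomorphism, the identity is the only autoequivalence of $\mathbf{Sch}$. Pohl settled this case independently, by an argument with cogroup objects which we know only through the account in [vDdB].

The only proof of Theorem 1 in full generality that we are aware of is the one in [vDdB]. It characterises, in turn, points, immersions, reduced schemes, spectra of valuation rings, specialisations and closed immersions, in order to recover the topology. It then identifies quasi-coherent sheaves with certain cogroups, and extracts the structure sheaf from a fibred category of such sheaves. The proof below dispenses with this chain of characterisations. Its inputs are basic facts about fibre products, gluing of morphisms, and morphisms to affine schemes.

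### Strategy of proof

An equivalence lets us view one category $\mathscr C$ as a category of schemes in two ways. Each object $X$ then has two rings of functions, $\mathcal O(X)$ and $\mathcal O'(X)$, and two schemes of dual numbers, $X[\varepsilon]$ and $X[\varepsilon']$. We compare the two structures directly.

The ring $\mathcal O(X)$ acts on every split square-zero extension of $X$, and this action accounts for all endomorphisms of the extension $X[\varepsilon]$ (Section 1). The main point is that $X[\varepsilon]$ is also a square-zero extension for the second structure, simply because $\mathcal O'$ is representable. So $\mathcal O'(X)$ acts on it too, which gives a map $\mathcal O'\to\mathcal O$. The same construction in the other direction gives the inverse (Section 2). Representability also lets us glue this isomorphism of rings to an isomorphism of schemes, without knowing beforehand that the two topologies agree (Section 3).

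Several ideas come from earlier work.

- The reduction to forgetful functors is that of [vDdB, §1].
- Recovering functions from their action on square-zero extensions, tested on local sections, is the idea of [vDdB, §§4–5], which builds on Beck [Bec], Brandenburg and Pohl.
- The description of scalars as pointed endomorphisms of an infinitesimal object is due to Lawvere [Law].
- Lemma 2.3 is the familiar kind of computation behind the Lie algebra of a group scheme [DG, II, §4].
- Lemma 3.1 extends to arbitrary schemes the reduction to the affine line in [AG, §2].

No result of these papers is assumed.

### Notation and conventions

All schemes belong to a fixed universe. Pullback of functions along a morphism $h$ is written $h^*$. When no confusion can arise, a function and its pullback along a structure morphism or an open immersion have the same name.

## 1. Square-zero extensions

**Definition 1.1.** An *extension* of a scheme $X$ is a diagram $X\xrightarrow{s}Y\xrightarrow{p}X$ with $ps=\mathrm{id}$ and $s$ surjective. Then $s$ and $p$ are inverse homeomorphisms, and
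$$\mathcal O_Y=\mathcal O_X\oplus\mathscr I_Y,\qquad \mathscr I_Y=\ker(\mathcal O_Y\to\mathcal O_X).$$
The extension is *square-zero* if $\mathscr I_Y^2=0$.

If $Z$ is an extension of $T$, a *morphism of extensions over $f\colon T\to X$* is a morphism $h\colon Z\to Y$ with $hs=sf$ and $ph=fp$. When $f$ is not mentioned, it is the identity.

For square-zero extensions, morphisms $Z\to Y$ over $f$ correspond to $\mathcal O_X$-linear maps $\mathscr I_Y\to f_*\mathscr I_Z$. Indeed, such a morphism equals $f$ on spaces, and on sheaves it is the direct sum of $\mathcal O_X\to f_*\mathcal O_T$ and such a linear map. Conversely, any direct sum of this form is multiplicative because the ideals have square zero. It is local on stalks because it agrees with $f$ modulo these ideals.

For $a\in\Gamma(X,\mathcal O_X)$, let $[a]$ be the endomorphism of a square-zero extension $Y$ that multiplies $\mathscr I_Y$ by $a$. Thus $[1]=\mathrm{id}$ and $[ab]=[a][b]$. Let $X[\varepsilon]=X\times\operatorname{Spec}\mathbf Z[\varepsilon]/(\varepsilon^2)$ be the square-zero extension given by the dual numbers.

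**Lemma 1.2.** *Let $Y$ be a square-zero extension of $X$.*

1. *If $h\colon Z\to Y$ is a morphism of square-zero extensions over $f$, then $[a]\circ h=h\circ[f^*a]$ for all $a\in\Gamma(X,\mathcal O_X)$.*
2. *Every global section of $\mathscr I_Y$ is $h^*\varepsilon$ for a unique morphism of extensions $h\colon Y\to X[\varepsilon]$. In particular, every endomorphism of the extension $X[\varepsilon]$ is $[a]$ for a unique $a$.*

*Proof.* Pass to the corresponding maps of ideals. Then (1) expresses linearity, and (2) holds because the ideal of $X[\varepsilon]$ is free on $\varepsilon$. ∎

## 2. Functions

**Definition 2.1.** A *realisation* of a category $\mathscr C$ is a functor $U\colon\mathscr C\to\mathbf{Sch}$ obtained by composing an equivalence $\mathscr C\to\mathbf{Sch}_S$, for some scheme $S$, with the forgetful functor. A *$U$-open* of an object $X$ is a morphism $V\to X$ that $U$ sends to an open immersion.

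**Remark 2.2.** A realisation inherits the following properties from the forgetful functor.

1. It is faithful and preserves fibre products, and $UX$ is empty exactly when $X$ is initial.
2. It induces equivalences $\mathscr C_{/X}\to\mathbf{Sch}_{UX}$. So schemes over $UX$, and morphisms between them, lift to $\mathscr C$.
3. For every scheme $Z$, the presheaf $X\mapsto\operatorname{Hom}(UX,Z)$ is representable, by the object corresponding to $Z\times S$. Taking $Z=\mathbf A^1_{\mathbf Z}$ shows that $X\mapsto\Gamma(UX,\mathcal O_{UX})$ is representable.

Fix two realisations $U$ and $U'$ of $\mathscr C$, and put
$$\mathcal O(X)=\Gamma(UX,\mathcal O_{UX}),\qquad \mathcal O'(X)=\Gamma(U'X,\mathcal O_{U'X}).$$
Lifting the dual numbers over $UX$ gives a diagram $X\xrightarrow{s}X[\varepsilon]\to X$ in $\mathscr C$, with $T[\varepsilon]=T\times_XX[\varepsilon]$ for every $T\to X$. Lifting those over $U'X$ gives $X\to X[\varepsilon']\to X$. We study the $U'$-functions on the $U$-dual numbers, so set
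$$L(X)=\ker\big(s^*\colon\mathcal O'(X[\varepsilon])\to\mathcal O'(X)\big).$$

Let $u\in L(X)$, let $Y\to X$ be a morphism in $\mathscr C$, and let $\lambda\in\mathcal O(Y)$ satisfy $\lambda^2=0$. We write $u(\lambda)\in\mathcal O'(Y)$ for the pullback of $u$ along the $X$-morphism $Y\to X[\varepsilon]$ given by $\varepsilon\mapsto\lambda$. Then $u(\varepsilon)=u$ and $u(0)=0$, and $g^*(u(\lambda))=u(g^*\lambda)$ for every $X$-morphism $g$ with target $Y$.

**Lemma 2.3.** *For $u,v\in L(X)$ and $a,b\in\mathcal O(X)$, we have*
$$uv=0\qquad\text{and}\qquad u((a+b)\varepsilon)=u(a\varepsilon)+u(b\varepsilon).$$

*Proof.* Let $W\to X$ lift the $UX$-scheme $UX\times\operatorname{Spec}\mathbf Z[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$. Consider the $X$-morphisms $i_1,i_2,\delta\colon X[\varepsilon]\to W$ sending $(\varepsilon_1,\varepsilon_2)$ to $(\varepsilon,0)$, $(0,\varepsilon)$ and $(\varepsilon,\varepsilon)$ respectively.

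The morphisms $Ui_1$ and $Ui_2$ are homeomorphisms and are jointly injective on structure sheaves. Hence a morphism out of $W$ is determined by its composites with $i_1$ and $i_2$. Since $\mathcal O'$ is representable, an element of $\mathcal O'(W)$ is therefore determined by its pullbacks along $i_1$ and $i_2$. Checking on these two pullbacks gives
$$u(\varepsilon_1)\,v(\varepsilon_2)=0,\qquad u(a\varepsilon_1+b\varepsilon_2)=u(a\varepsilon_1)+u(b\varepsilon_2).$$
Now pull back along $\delta$. ∎

**Lemma 2.4.** *The functor $U'$ sends $X\to X[\varepsilon]\to X$ to a square-zero extension. The sections of its ideal over a $U'$-open $V\to X$ are the elements of $L(V)$.*

*Proof.* Suppose that $U's$ misses a point $y$. Then $\operatorname{Spec}\kappa(y)$ lifts to a morphism $T\to X[\varepsilon]$ such that $T$ is not initial but $T\times_{X[\varepsilon]}X$ is. Applying $U$ contradicts the surjectivity of $Us$. So we have an extension.

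The open of this extension lying over $U'V$ is $U'(V\times_XX[\varepsilon])=U'(V[\varepsilon])$. This gives the description of the ideal, which has square zero by Lemma 2.3. ∎

By symmetry, $X[\varepsilon]$ and $X[\varepsilon']$ are square-zero extensions of $X$ under both realisations. By Remark 2.2(2), each of them thus has two families of endomorphisms in $\mathscr C$: the $[a]$ for $a\in\mathcal O(X)$, defined using $U$, and the $[c]'$ for $c\in\mathcal O'(X)$, defined using $U'$. Being a morphism of extensions only means that two squares in $\mathscr C$ commute, so this notion is the same for $U$ and $U'$.

Lemma 1.2(2) now allows us to define maps $\psi\colon\mathcal O'(X)\to\mathcal O(X)$ and $\varphi\colon\mathcal O(X)\to\mathcal O'(X)$ by
$$[\psi(c)]=[c]'\ \text{ on }X[\varepsilon],\qquad [\varphi(a)]'=[a]\ \text{ on }X[\varepsilon'].$$

**Proposition 2.5.** *The maps $\varphi$ and $\psi$ are mutually inverse isomorphisms of presheaves of rings.*

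*Proof.* We show that $\psi$ is a natural ring homomorphism and that $\psi\varphi=\mathrm{id}$. The rest follows by exchanging $U$ and $U'$.

*Naturality.* Let $f\colon T\to X$ be a morphism, and let $h\colon T[\varepsilon]\to X[\varepsilon]$ be its base change. Lemma 1.2(1), used for both realisations, gives
$$h\circ[\psi(f^*c)]=h\circ[f^*c]'=[c]'\circ h=[\psi(c)]\circ h=h\circ[f^*\psi(c)].$$
Pulling back $\varepsilon$ yields $\psi(f^*c)=f^*\psi(c)$. By symmetry, $\varphi$ is natural as well.

*Ring structure.* The identities $[1]=\mathrm{id}$ and $[ab]=[a][b]$, and their analogues for $U'$, show that $\psi$ preserves $1$ and products. An endomorphism of the extension $U'(X[\varepsilon])$ is determined by its effect on the ideal, so Lemma 2.4 gives
$$\psi(c)=a\iff u(a\varepsilon)=cu\ \text{ for all $U'$-opens $V\to X$ and all $u\in L(V)$}.\tag{2.1}$$
If $\psi(c)=a$ and $\psi(d)=b$, then Lemma 2.3 gives $u((a+b)\varepsilon)=(c+d)u$ for all such $u$. Hence $\psi(c+d)=a+b$.

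*Inverse.* Let $a\in\mathcal O(X)$, and let $V$ and $u$ be as in (2.1). By Lemma 1.2(2) for $U'$, we have $u=h^*\varepsilon'$ for a morphism of extensions $h\colon V[\varepsilon]\to V[\varepsilon']$. By Lemma 1.2(1) for $U$, and the definition and naturality of $\varphi$,
$$h\circ[a]=[a]\circ h=[\varphi(a)]'\circ h.$$
Pulling back $\varepsilon'$ gives $u(a\varepsilon)=\varphi(a)u$. By (2.1), this means that $\psi(\varphi(a))=a$. ∎

## 3. Gluing

We keep the notation of Section 2. A natural transformation $U'\to U$ induces a morphism $\mathcal O\to\mathcal O'$ by pullback of functions.

**Lemma 3.1.** *Every morphism $\rho\colon\mathcal O\to\mathcal O'$ of presheaves of rings is induced by a unique natural transformation $\theta\colon U'\to U$.*

*Proof.* Throughout this proof, "open", "cover" and "affine" refer to $U$. For any scheme $Z$, the presheaf $X\mapsto\operatorname{Hom}(U'X,Z)$ is representable by Remark 2.2(3). Like every representable presheaf on $\mathscr C$, it is a sheaf for the Zariski topology defined by $U$. In particular, a morphism $U'X\to Z$ amounts to a family of morphisms $U'V\to Z$, indexed by the affine opens $V$ of $X$ and compatible with inclusions.

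If $V$ is affine, there is exactly one morphism $\theta_V\colon U'V\to UV$ inducing $\rho_V$. These morphisms are natural for maps between affine objects, because a morphism to an affine scheme is determined by its effect on global functions. For general $X$, the composites $U'V\to UV\to UX$ therefore glue to a morphism $\theta_X\colon U'X\to UX$. Naturality forces this definition, which proves uniqueness.

Given $f\colon X\to Y$, the morphisms $Uf\circ\theta_X$ and $\theta_Y\circ U'f$ agree on $U'V$ for each affine open $V$ of $X$ that maps into an affine open of $Y$. These $V$ cover $X$, so $\theta$ is natural. Finally, for $a\in\mathcal O(X)$, the functions $\theta_X^*a$ and $\rho(a)$ agree on $U'V$ for every affine open $V$. They are equal by the sheaf property for $Z=\mathbf A^1_{\mathbf Z}$. ∎

**Theorem 3.2.** *Between any two realisations of a category there is exactly one isomorphism.*

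*Proof.* By Proposition 2.5 and Lemma 3.1, the maps $\varphi$ and $\psi$ come from natural transformations $U'\to U$ and $U\to U'$. Their two composites induce the identity on functions. They are therefore identities, by the uniqueness in Lemma 3.1 for the pairs $(U,U)$ and $(U',U')$.

Now let $\theta\colon U'\to U$ be any isomorphism. Then $\theta_{X[\varepsilon]}$ is an isomorphism of square-zero extensions over $\theta_X$. For $a\in\mathcal O(X)$, naturality and Lemma 1.2(1) give
$$\theta_{X[\varepsilon]}\circ U'([a])=U([a])\circ\theta_{X[\varepsilon]}=\theta_{X[\varepsilon]}\circ U'([\theta_X^*a]').$$
So $[a]=[\theta_X^*a]'$ on $X[\varepsilon]$, that is, $\psi(\theta_X^*a)=a$. Thus $\theta$ induces $\psi^{-1}$, and Lemma 3.1 shows that it is unique. ∎

## 4. Proof of the main theorem

*Proof of Theorem 1.* Let $P$ and $P'$ be the forgetful functors of $\mathbf{Sch}_S$ and $\mathbf{Sch}_{S'}$.

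Let $F\colon\mathbf{Sch}_{S'}\to\mathbf{Sch}_S$ be an equivalence. Both $PF$ and $P'$ are realisations of $\mathbf{Sch}_{S'}$, so Theorem 3.2 provides an isomorphism $\theta\colon PF\to P'$. The object $F(S')$ is terminal, so its structure morphism identifies it with $S$, and $\theta_{S'}$ becomes an isomorphism $f\colon S\to S'$. For every $S'$-scheme $X$, naturality gives a commutative square
$$\begin{array}{ccc}FX&\xrightarrow{\ \theta_X\ }&X\\ \downarrow&&\downarrow\\ S&\xrightarrow{\ \ f\ \ }&S'.\end{array}$$
It is cartesian because its horizontal arrows are isomorphisms. Hence $F\cong f^*$, which proves essential surjectivity.

For full faithfulness, let $f,g\colon S\to S'$ be isomorphisms, and let $\alpha\colon f^*\to g^*$ be a natural isomorphism. The projections $\pi_f\colon Pf^*\to P'$ and $\pi_g\colon Pg^*\to P'$ are isomorphisms of realisations, so Theorem 3.2 forces
$$\pi_g\circ P\alpha=\pi_f.$$
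At the terminal object this equation reads $g=f$. It then gives $P\alpha=\mathrm{id}$, so $\alpha=\mathrm{id}$. ∎

**Remark 4.1.** The argument also applies to categories of affine schemes over affine bases. One uses only affine opens in Section 2, and Lemma 3.1 becomes the duality between rings and affine schemes. This recovers [vDdB, Thm. 2]: for commutative rings $R$ and $R'$, the functor $\operatorname{Isom}(R,R')\to\mathbf{Isom}(\mathbf{Alg}_R,\mathbf{Alg}_{R'})$ is an equivalence.
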